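# Finite semisimple rings determined by their commuting graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akbari, Ghandehari, Hadian and Mohammadian conjectured in 2004 that a ring with identity whose commuting graph is isomorphic to that of $M_n(\mathbb F_q)$ is isomorphic to $M_n(\mathbb F_q)$. This was recently proved for even $n$. We prove it for all $n$, and show that for $n\ge3$ the identity is not needed. More generally, we find all finite semisimple rings that are determined by their commuting graphs, both among rings with identity and among all associative rings.

## 1. Introduction

Rings are associative, and have an identity only when called *unital*. The *commuting graph* $\Gamma(R)$ of a ring $R$ has vertex set $R\setminus Z(R)$, and two distinct vertices are adjacent when they commute.

**Conjecture** (Akbari, Ghandehari, Hadian, Mohammadian [2]). If $n\ge2$ and $R$ is a unital ring with $\Gamma(R)\cong\Gamma(M_n(\mathbb F_q))$, then $R\cong M_n(\mathbb F_q)$.

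### Previous results

- The paper [2] compares two finite rings that are both assumed to be semisimple. It shows that the graph then determines the noncommutative simple factors.
- Abdollahi [1] proved that $|R|=q^{n^2}$ under the hypotheses of the conjecture.
- Mohammadian [8] proved the conjecture for $n=2$, and Dorbidi [5] for $n=2^a3^b$ with $a\ge1$.
- Dorbidi and Manaviyat [6] proved it for $n=3$ when $Z(R)$ is a field (see the account in [9]).
- H. Shahverdi and V. Shahverdi [9] proved it for all even $n$. They also observed that their method reduces the conjecture to prime $n$.

Thus every odd $n\ge5$ was open.

### New results

**Theorem 1.** *The conjecture holds for all $n\ge2$ and all $q$. For $n\ge3$ it holds without assuming that $R$ is unital.*

This is a special case of a complete classification. Every noncommutative finite semisimple ring has the form
$$S=S_0\times S_1\times\dots\times S_k,\qquad k\ge1,\qquad S_i=M_{n_i}(\mathbb F_{q_i}),\quad n_i\ge2\quad(1\le i\le k),\tag{1}$$
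where $S_0$ is zero or a product of fields. We say that $S$ is *determined* within a class of rings if every $R$ in the class with $\Gamma(R)\cong\Gamma(S)$ is isomorphic to $S$.

**Theorem 2.** *Let $S$ be as in (1).*

*(a) $S$ is determined among unital rings if and only if $|S_0|$ is squarefree and is coprime to every $q_i$ with $n_i=2$.*

*(b) $S$ is determined among all rings if and only if $S_0=0$ and every $n_i\ge3$.*

### The method

Part of our argument resembles the method Baek and Han [3] use for commuting involution graphs of $\mathrm{GL}_n$. They write matrices in block form relative to an involution, that is, relative to an idempotent or a square-zero matrix. An off-diagonal block gives a clique ([3, Lemma 2.1], after [4]). They play this against a matrix with irreducible characteristic polynomial, which commutes with no nonscalar involution (see the proof of [3, Proposition 2.8]).

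We make a similar comparison inside the unknown ring. Let $n$ be an odd prime, and let $A$ be the subring that the graph matches with the centralizer of an irreducible matrix. A nontrivial idempotent in $A$ would have an off-diagonal block too large to be a clique. A noncentral nilpotent element of $A$ would produce too many central commutators. This forces $A$ to be a field, and a count of its conjugates shows that the radical vanishes.

The passage to composite $n$ uses conjugation by $1+J$, where $J$ is the Jacobson radical, as in [9]. No earlier case of the conjecture is assumed.

## 2. Preliminaries

We write $C(X)$ or $C_T(X)$ for the centralizer of $X$ in a ring $T$. A subring is *closed* if it is the centralizer of a subset. For $a\in T$, the set $[a,T]=\{ax-xa:x\in T\}$ is an additive group isomorphic to $T/C(a)$. The $p$-part of a positive integer $m$ is written $m_p$.

We use freely the Wedderburn, Skolem–Noether and double centralizer theorems. We also use two standard facts about matrix units. They lift modulo a nilpotent ideal. A ring with $m\times m$ matrix units satisfying $\sum e_{ii}=1$ is $M_m(D)$, where $D$ is their centralizer.

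Put $M=M_n(\mathbb F_q)$. Subfields of $M$ are always understood to contain the scalars. We need three facts about $M$.

**(M1)** A set of pairwise commuting matrices in $M$ spans a space of dimension at most $n^2/4+1$. This is Schur's theorem; see [7] for arbitrary fields.

**(M2)** An idempotent or square-zero matrix of rank $r$ has a centralizer of dimension $r^2+(n-r)^2\ge n^2/2$.

**(M3)** Let $d\mid n$ with $d>1$. A subfield $K$ of degree $d$ is closed, and $C_M(K)\cong M_{n/d}(K)$. These subfields are all conjugate, so their number is at most
$$\frac{|\mathrm{GL}_n(q)|}{|\mathrm{GL}_{n/d}(q^d)|}=q^{n^2-n^2/d}\prod_{1\le i\le n,\ d\nmid i}(1-q^{-i})<q^{n^2-n^2/d}.$$

### Rings of type $(n,q)$

Let $U,V$ be finite rings, and let $Z_U\le Z(U)$ and $Z_V\le Z(V)$ be additive subgroups. A *matching* $U/Z_U\to V/Z_V$ is a bijection such that two cosets commute if and only if their images commute. It need not be additive.

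**Lemma 2.1.** *If there is a matching $U/Z_U\to V/Z_V$, then there is a matching $U/Z(U)\to V/Z(V)$.*

*Proof.* Partition each ring into classes of elements with equal centralizers. The centre is one class, and each class is a union of cosets of the centre. Whether two elements commute depends only on their classes.

The given matching pairs the classes of $U$ with those of $V$, and multiplies all class sizes by the same constant. So paired classes contain equally many cosets of the respective centres. Choose any bijections between these sets of cosets. ∎

A finite ring $T$ has *type $(n,q)$*, where $n\ge2$, if there is a matching $\theta:T/Z(T)\to M/\mathbb F_q$. No condition is placed on $|Z(T)|$.

For a union $X$ of cosets of $Z(T)$, let $X^\theta\subseteq M$ be the corresponding union of cosets of $\mathbb F_q$. Then
$$|X|/|Z(T)|=|X^\theta|/q,\qquad C_T(X)^\theta=C_M(X^\theta).$$
Thus the closed subrings of $T$ correspond bijectively to those of $M$. This correspondence preserves inclusions, intersections, indices, centralizers and centres. By Lemma 2.1, if one of two corresponding closed subrings has type $(m,Q)$, then so does the other.

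Call a ring $T$ of type $(n,q)$ *standard* if $T\cong M_n(\mathbb F_q)\times D$ with $D$ commutative, possibly zero. For any finite ring $T$, let $N(T)$ be the additive group of nilpotent central elements, and put
$$w(T)=\max_{a\in T}\,\bigl|[a,T]\cap N(T)\bigr|.$$

The main step of the paper is the following theorem, proved in Sections 3–5.

**Theorem 3.** *If $T$ has type $(n,q)$ and is not standard, then $w(T)\ge q$. The inequality is strict if $n\ge3$.*

A nonzero finite unital ring is *indecomposable* if its only central idempotents are $0$ and $1$. Its order is then a prime power, and its centre is local.

**Lemma 2.2.** *A unital ring of type $(n,q)$ has the form $T_0\times D$, with $T_0$ indecomposable of type $(n,q)$ and $D$ commutative. For each $n$, it suffices to prove Theorem 3 for unital indecomposable rings.*

*Proof.* Let $T$ be unital of type $(n,q)$, and let $A\subseteq T$ correspond to a subfield of degree $n$. Then $C(A)=A$. By (M3), every noncentral $x\in A$ satisfies $|T:C(x)|\ge q^{n^2/2}$.

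Suppose that $T=T_1\times T_2$ with both factors noncommutative. Then $A=A_1\times A_2$ with $A_i$ self-centralizing in $T_i$, so each $A_i$ contains a noncentral element. Hence $|T_i:Z(T_i)|\ge q^{n^2/2}$ for both $i$. This contradicts $|T:Z(T)|=q^{n^2-1}$. So $T=T_0\times D$ as claimed, and clearly $w(T)=w(T_0)$.

For an arbitrary $T$ of type $(n,q)$, adjoin an identity to form $T^1=(\mathbb Z/|T|\mathbb Z)\oplus T$. This ring has the same type, and $w(T^1)=w(T)$. Suppose that $T^1=M'\times D$ with $M'\cong M$ and $D$ commutative. The ideal $M'\cap T$ of $M'$ contains all commutators of $M'$, so it equals $M'$. Thus $T=M'\times(D\cap T)$ is standard. ∎

### Two lemmas on the radical

From here to the end of Section 5, $T$ is a finite unital indecomposable ring, of order a power of the prime $p$. We write $Z=Z(T)$, $J=J(T)$ and $\overline T=T/J$. Note that $p\cdot1\in J$.

Call $s\in T$ *separable* if $s^\nu=s$ for some power $\nu>1$ of $p$.

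**Lemma 2.3.**

*(a) If $x^\nu\equiv x\pmod J$ for some power $\nu>1$ of $p$, then some separable power of $x$ is congruent to $x$ modulo $J$.*

*(b) If $s$ is separable, then $C_{\overline T}(\bar s)$ is the image of $C_T(s)$.*

*(c) If $s$ is separable and $\bar s$ is central in $\overline T$, then $T=C(s)+J$. Moreover, $s$ has exactly $|T:C(s)|$ conjugates under $1+J$, and no two distinct ones commute.*

*Proof.* (a) The sequence $x,x^\nu,x^{\nu^2},\dots$ is eventually periodic. Take a term in its periodic part.

(b) Let $f(X)=X^\nu-X$ vanish at $s$. Write $f(X)-f(Y)=(X-Y)g(X,Y)$ with $g\in\mathbb Z[X,Y]$. Then
$$g(s,s)=\nu s^{\nu-1}-1\equiv-1\pmod J.$$
Let $\lambda,\rho$ be left and right multiplication by $s$. Since $(\lambda-\rho)g(\lambda,\rho)=0$, the element $-g(\lambda,\rho)x$ lies in $C(s)$ for every $x\in T$. If $\bar x$ commutes with $\bar s$, this element is congruent to $x$ modulo $J$.

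(c) By (b), $T=C(s)+J$. So the orbit of $s$ under $1+J$ has size $|J:J\cap C(s)|=|T:C(s)|$. If two members $s',s''$ of the orbit commute, then $(s'-s'')g(s',s'')=0$. The second factor is congruent to $-1$ modulo $J$, so it is a unit, and $s'=s''$. ∎

**Lemma 2.4.** *If $Z$ is a field and maps onto $Z(\overline T)$, then $T\cong M_m(Z)$ for some $m$.*

*Proof.* We have $\overline T\cong M_m(Z)$. Lifting matrix units gives $T\cong M_m(D)$ with $D=Z+J(D)$. If $J(D)\ne0$, its last nonzero power is central in $D$, and hence in $T$. This is impossible, because $Z$ is a field. ∎

## 3. Theorem 3 for $n=2$

We prove slightly more, for use in Sections 5 and 6. If all centralizers of noncentral elements in a ring are commutative, we call these centralizers *lines*. In such a ring, two noncentral elements commute exactly when they lie on a common line. An element that commutes with two noncommuting elements is central.

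**Lemma 3.1.** *Suppose that $T$ is noncommutative, and that for every noncentral $x$ the ring $C(x)$ is commutative with $|C(x):Z|=\alpha$ and $|T:C(x)|=\beta$. Then one of the following holds.*

*(i) $T\cong M_2(\mathbb F_\alpha)$.*

*(ii) $w(T)\ge\beta/\alpha$, and if equality holds, then at least $\beta$ lines contain no noncentral nilpotent element.*

*Proof.* Suppose first that $\overline T$ is noncommutative. By lifting, $T$ contains nonzero matrix units $e_{ij}$ for $1\le i,j\le2$. The idempotent $e_{11}+e_{22}$ commutes with $e_{12}$ and $e_{21}$, so it is central and equals $1$. The centralizer of the matrix units is also central, so $T=M_2(Z)$.

Suppose that $0\ne z\in Z$ and $z^2=0$. Then the noncentral element $ze_{12}$ commutes with $e_{12}$ and $ze_{21}$, which do not commute with each other. This is impossible. So the local ring $Z$ is a field, and (i) holds.

Now suppose that $\overline T$ is commutative. We claim that
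$$|(J+Z):Z|\ge\beta.\tag{2}$$
If $T=J+Z$, the left side is $\alpha\beta>\beta$. Otherwise, since $\overline T$ is a product of finite fields, Lemma 2.3(a) gives a separable element $s\notin J+Z$. By Lemma 2.3(c),
$$\beta=|J:J\cap C(s)|\le|J:J\cap Z|.$$
This proves (2). It also shows that equality in (2) forces $T\ne J+Z$ and $J\cap C(s)\subseteq Z$.

By (2), $J\not\subseteq Z$. Choose $r$ maximal with $J^r\not\subseteq Z$, and choose $a\in J^r\setminus Z$. Then $[a,J]\subseteq J^{r+1}\subseteq N(T)$. Hence
$$w(T)\ge|[a,J]|\ge\frac{|(J+Z):Z|}{|C(a):Z|}\ge\frac\beta\alpha.$$

If $w(T)=\beta/\alpha$, then equality holds in (2). All nilpotent elements of $T$ lie in $J$, so the line $C(s)$ contains no noncentral nilpotent element. By Lemma 2.3(c), this line has at least $\beta$ distinct conjugates. ∎

A ring of type $(2,q)$ has $q^2+q+1$ lines, with $\alpha=q$ and $\beta=q^2$. So Lemma 3.1 proves Theorem 3 for $n=2$.

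## 4. Theorem 3 for odd primes $n$

Let $T$ have type $(n,q)$, with $n$ an odd prime. Let $A\subseteq T$ correspond to a subfield of degree $n$. Then $A$ is commutative, and
$$|A:Z|=q^{n-1},\qquad |T:A|=q^{n^2-n},\qquad C(x)=A\ \text{ for all }x\in A\setminus Z.\tag{3}$$

**Step 1. The ring $A$ is local.**

Suppose that $e\in A$ is an idempotent other than $0$ and $1$, and put $f=1-e$. Since $T$ is indecomposable, $e$ is noncentral. Thus $A=C(e)=eTe\oplus fTf$, and
$$q^{n^2-n}=|eTf|\,|fTe|.$$
The elements of $Z\oplus eTf$ commute pairwise. They correspond to a set of $q\,|eTf|$ pairwise commuting matrices, so $|eTf|\le q^{n^2/4}$ by (M1). The same holds for $fTe$. Hence $n^2-n\le n^2/2$, which is false for $n\ge3$.

So the finite commutative ring $A$ has no nontrivial idempotent, and is therefore local.

**Step 2. There is no nonzero $b\in A$ with $b^2=0$ and $b\in bTb$.**

Suppose that $b=byb$ is such an element. Then $e=by$ is idempotent, $eb=b$ and $be=0$. In particular $b$ is noncentral, so $C(b)=A$. Put $c=(1-e)ye$. Then
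$$bc=e,\qquad c^2=0,\qquad bcb=b,\qquad cbc=c.$$
So $e_{11}=bc$, $e_{12}=b$, $e_{21}=c$ and $e_{22}=cb$ are matrix units.

The idempotent $e_{11}+e_{22}$ lies in $C(b)=A$, so it equals $1$ by Step 1. Thus $T=M_2(D)$ with $D\subseteq C(b)=A$. It follows that $D$ is commutative, that $D=Z$, and that $A=Z\oplus Ze_{12}$. Therefore $|T:Z|=|A:Z|^3$. This says $n^2-1=3(n-1)$, so $n=2$, a contradiction.

**Step 3. If $J(A)\not\subseteq Z$, then $w(T)>q$.**

Choose $r$ maximal with $J(A)^r\not\subseteq Z$, and choose $a\in J(A)^r\setminus Z$. Then $J(A)a\subseteq Z$. In particular $a^2\in N(T)$ and $N(T)a\subseteq Z$.

Put $u(x)=[a,x]$. For $z\in N(T)$ we have $zu(x)=[za,x]=0$, so
$$N(T)\,u(T)=0.\tag{4}$$
Also $0=[a^2,x]=au(x)+u(x)a$. Hence
$$u^2(x)=2au(x)=-2u(x)a,\qquad u^3(x)=4a^2u(x)=0.\tag{5}$$

Let $I=u(T)$ and $W=I\cap Z$. We first show that $W\subseteq N(T)$. If not, then, as $Z$ is local, some $u(x)$ is a unit of $Z$. By (4), $N(T)=0$, so $a^2=0$. Then $au(x)=-axa$, so $a\in aTa$. This contradicts Step 2.

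Next we bound $|W|$. By (3), $\ker u=A$ and $|I|=q^{n^2-n}$. By (5), $u(I)\subseteq I\cap A$. Therefore
$$q^{n^2-n}=|I\cap A|\,|u(I)|\le|I\cap A|^2,$$
and so
$$|W|\ge\frac{|I\cap A|}{|A:Z|}\ge q^{(n^2-n)/2-(n-1)}=q^{(n-1)(n-2)/2}\ge q.$$

Suppose that $|W|=q$. Then all these inequalities are equalities, so $I\cap A=u^2(T)$ and $(I\cap A)+Z=A$. Hence there is an element $b=u^2(x)\in A$ with $a-b\in Z$. It is nonzero because $a\notin Z$. By (4) and (5),
$$b^2=-4u(x)a^2u(x)=0.$$
Since $u$ is also commutation with $b$, we get
$$b=[b,[b,x]]=-2bxb\in bTb.$$
This contradicts Step 2. Thus $w(T)\ge|W|>q$.

**Step 4. No separable element of $A\setminus Z$ is central modulo $J$.**

Every conjugate $A'$ of $A$ is a closed commutative subring satisfying (3). So $(A')^\theta$ is a commutative subalgebra of $M$ of dimension $n$, and each of its nonscalar elements has a centralizer of dimension $n<n^2/2$. By (M2), it contains no nontrivial idempotent and no nonzero square-zero element. Hence it is a field.

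By (M3), $A$ therefore has fewer than $q^{n^2-n}$ conjugates. If some separable $s\in A\setminus Z$ were central modulo $J$, then Lemma 2.3(c) would give $q^{n^2-n}$ pairwise noncommuting conjugates of $s$. They would lie in distinct conjugates of $A$, a contradiction.

**Step 5. If $J(A)\subseteq Z$, then $T\cong M_n(\mathbb F_q)$.**

Central nilpotent elements lie in $J$. So $A\cap J=J(A)$, and $\overline A$ is a field. By Lemma 2.3(a), there is a separable $s\in A$ whose image generates this field. Then $A$ is generated by $Z$ and $s$, so $s\notin Z$ and $C(s)=A$. By Lemma 2.3(b),
$$Z(\overline T)\subseteq C_{\overline T}(\bar s)=\overline A.\tag{6}$$
Thus $Z(\overline T)$ is a field, and $\overline T$ is simple.

By Step 4, $[s,T]\not\subseteq J$. Since $\overline T$ is simple, the ideal generated by $[s,T]$ is $T$. For $z\in J(A)$, both $z$ and $zs$ lie in $J(A)\subseteq Z$, so $z[s,T]=0$. Hence $z=0$. This shows that $A$ is a field, and so is its subring $Z$.

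Every element of $A$ is now separable. By (6) and Step 4, $Z$ maps onto $Z(\overline T)$. Lemma 2.4 gives $T\cong M_m(Z)$, and the self-centralizing subfield $A$ has degree $m$ over $Z$. By (3),
$$|Z|^{m-1}=q^{n-1},\qquad |Z|^{m^2-1}=q^{n^2-1}.$$
It follows that $m+1=n+1$ and $|Z|=q$.

Steps 3 and 5 prove Theorem 3 for odd primes $n$. ∎

## 5. Theorem 3 for composite $n$

We use induction on $n$, for all $q$ at once. Let $d$ be the least prime divisor of $n$, and write $n=dm$. Then $m\ge3$ unless $n=4$.

Let $\mathcal B$ be the set of subrings of $T$ that correspond to subfields of degree $d$. For $B\in\mathcal B$, the ring $U=C(B)$ has type $(m,q^d)$ and centre $B$. We also have
$$|B:Z|=q^{d-1},\qquad |T:U|=q^{n^2-n^2/d}.$$

**Case 1. The ring $U=C(B)$ is standard for some $B\in\mathcal B$.**

We show that $T\cong M_n(\mathbb F_q)$. Write $U=M'\times D$ with $M'\cong M_m(\mathbb F_{q^d})$. The field $Z(M')\subseteq B$ has order $q^d>|B:Z|$, so it contains a nonzero element of $Z$. Some power of that element is the identity of $M'$. This identity is therefore central in $T$, and equals $1$.

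Thus $U=M'$, the ring $B$ is a field of order $q^d$, and $Z$ is its subfield of order $q$. Also $U\cap J=0$, since $U$ is simple.

Let $s$ generate the field $B$. By Lemma 2.3(b), $C_{\overline T}(\bar s)=\overline U\cong U$, so
$$\overline Z\subseteq Z(\overline T)\subseteq\overline B.$$
As $d$ is prime, $Z(\overline T)$ equals $\overline Z$ or $\overline B$. In the first case, Lemma 2.4 and $|T|=q^{n^2}$ give $T\cong M_n(\mathbb F_q)$.

In the second case, Lemma 2.3(c) shows that $B$ has at least $q^{n^2-n^2/d}$ conjugates. Let $B'$ be one of them. The subalgebra $V=C(B')^\theta$ of $M$ has type $(m,q^d)$, and its centre $(B')^\theta$ has order $q^d$. This centre contains $1$, so $w(V)<q^d$. By induction $V$ is standard, so its centre is a field.

We have found at least $q^{n^2-n^2/d}$ subfields of degree $d$ in $M$. This contradicts (M3), so the second case does not occur.

**Case 2. The ring $C(B)$ is nonstandard for every $B\in\mathcal B$.**

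Given $B\in\mathcal B$ and $U=C(B)$, choose $a\in U$ so that $W=[a,U]\cap N(U)$ has order $w(U)$. Then $W\subseteq B$ and $W\cap Z\subseteq[a,T]\cap N(T)$. Hence
$$w(T)\ge|W\cap Z|\ge w(U)/q^{d-1}.\tag{7}$$
If $m\ge3$, induction gives $w(U)>q^d$, and so $w(T)>q$.

It remains to treat $n=4$. Put $Q=q^2$, and suppose that $w(T)\le q$. By (7) and the case $n=2$, every $B\in\mathcal B$ has $w(C(B))=Q$. Also $|W|=Q>|W\cap Z|$, so
$$\text{every }B\in\mathcal B\text{ contains a nilpotent element outside }Z.\tag{8}$$

Fix $B$, and put $U=C(B)$ and $K=B^\theta$. Apply Lemma 3.1(ii) to the noncommutative indecomposable factor of $U$, with $\alpha=Q$ and $\beta=Q^2$. It shows that at most $Q+1$ of the $Q^2+Q+1$ lines of $U$ contain a nilpotent element outside $B$.

On the other hand, $U^\theta=M_2(K)$. There are $Q(Q+1)/2$ unordered decompositions of $K^2$ into two one-dimensional subspaces. Each gives a different line of $M_2(K)$, consisting of the matrices that are diagonal for that decomposition. This line contains
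$$K'=\{\operatorname{diag}(\lambda,\lambda^q):\lambda\in K\},$$
which is a quadratic subfield of $M$ with $K'\cap K=\mathbb F_q$.

The corresponding $B'\in\mathcal B$ satisfies $B'\cap B=Z$. By (8), it contains a nilpotent element outside $B$. Therefore $Q(Q+1)/2\le Q+1$, which is false because $Q\ge4$.

This completes the proof of Theorem 3. ∎

## 6. The order of the centre

The next proposition extends Abdollahi's theorem [1].

**Proposition 6.1.** *Let $S$ be as in (1), and let $R$ be a ring with $\Gamma(R)\cong\Gamma(S)$. If $k=1$ and $n_1=2$, assume also that $R$ is unital and $|S_0|$ is squarefree. Then $R$ is finite and $|Z(R)|=|Z(S)|$.*

*Proof.* The finite nonempty set $R\setminus Z(R)$ contains a coset of $Z(R)$, so $R$ is finite. Put $\sigma=|Z(S)|$ and $z=|Z(R)|=\sigma+\delta$.

Apart from the centre, a closed subring is an intersection of closed neighbourhoods in the graph. So the graph isomorphism gives an inclusion-preserving bijection from the closed subrings of $S$ to those of $R$, and it adds $\delta$ to each order. Consequently
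$$|X|+\delta\ \text{ divides }\ |Y|+\delta\qquad\text{whenever }X\subseteq Y\text{ are closed in }S.\tag{9}$$

*Case $k\ge2$.* We may assume that $q=q_1\le q_2$. Let $e\in S_1$ be an idempotent of rank one, and put $t=q_2^{n_2^2-1}\ge q^3$. The closed subrings
$$Z(S)\subset Z(S)+\mathbb F_qe,\qquad Z(S)+S_2\subset Z(S)+S_2+\mathbb F_qe$$
have orders $\sigma,\ q\sigma,\ t\sigma,\ qt\sigma$. By (9),
$$\sigma+\delta\mid(q-1)\sigma,\qquad t\sigma+\delta\mid(q-1)\delta.$$
The first relation, together with $\delta>-\sigma$, gives $|\delta|\le(q-1)\sigma$. Then
$$|(q-1)\delta|\le(q-1)^2\sigma<(q^3-1)\sigma<t\sigma+\delta.$$
So the second relation forces $\delta=0$.

*Case $k=1$, $n=n_1\ge3$.* Put $q=q_1$. If $n\ge4$, then $M_n(\mathbb F_q)$ has a chain of closed block diagonal subalgebras of dimensions $1,2,3,4$. If $n=3$, it has such a chain of dimensions $1,2,3,5$. Take the direct product of each term with $S_0$, and let $\alpha,\beta,\gamma\ge2$ be the successive indices in the corresponding chain in $R$.

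Comparing the differences of consecutive orders gives
$$(\alpha-1)z=(q-1)\sigma,\qquad \alpha(\beta-1)=q(\alpha-1),\qquad \beta(\gamma-1)=\kappa(\beta-1),$$
where $\kappa=q$ or $\kappa=q(q+1)$. Hence $\alpha\mid q$, $\ \beta=q+1-q/\alpha$, and $\beta\mid q(q+1)$.

If $\alpha\ne q$, then $\beta$ is coprime to the prime power $q$, so $\beta\mid q+1$. This is impossible, since $(q+1)/2<\beta<q+1$. Thus $\alpha=q$ and $z=\sigma$.

*Case $k=1$, $n_1=2$.* Put $q=q_1$. The graph is a disjoint union of $q^2+q+1$ cliques of size $(q-1)\sigma$. So each noncentral $x\in R$ has a commutative centralizer. The indices $\alpha=|C(x):Z(R)|$ and $\beta=|R:C(x)|$ satisfy
$$(\alpha-1)z=(q-1)\sigma,\qquad \alpha(\beta-1)=q(q+1)(\alpha-1).\tag{10}$$
Again it suffices to show that $\alpha=q$.

Since these centralizers are commutative, $R$ has exactly one noncommutative indecomposable factor $T$. Its order is a power of a prime $\ell$, and so are $\alpha$ and $\beta$. By (10), $\alpha=(q(q+1))_\ell$. If $\ell\mid q$, we are done. So suppose that $\ell\mid q+1$.

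Apply Lemma 3.1 to $T$. In case (i) we have $\beta=\alpha^2$, and then (10) gives $\alpha=q$, a contradiction. In case (ii), we use (10) and the fact that $\sigma=q|S_0|$ with $|S_0|$ squarefree to get
$$\beta/\alpha\le|N(T)|\le z_\ell/\ell\le(q-1)_\ell.$$
Thus $\beta\le(q^2-1)_\ell\le2(q+1)$. But (10) gives $\beta>q(q+1)/2$, so $q\le3$. Then $(\alpha,\beta)$ is $(3,5)$ or $(4,10)$. Neither pair consists of powers of one prime, a contradiction. ∎

## 7. Proof of Theorem 2

### Sufficiency

Suppose that $\Gamma(R)\cong\Gamma(S)$. Assume either that $R$ is unital and $S$ satisfies the condition in (a), or that $S$ satisfies the condition in (b). Put $Z=Z(R)$.

By Proposition 6.1, the graph isomorphism extends to a bijection $\varphi:R\to S$ that preserves commutation in both directions. For $1\le i\le k$, let
$$R_i=\varphi^{-1}(Z(S)+S_i).$$
Each $R_i$ is a closed subring with centre $Z$, and it has type $(n_i,q_i)$ by Lemma 2.1. Distinct $R_i$ commute elementwise.

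If $x_i\in R_i$ and $\sum x_i\in Z$, then each $x_i$ centralizes $R_i$, so $x_i\in Z$. Comparing orders gives
$$R/Z=\bigoplus_{i=1}^kR_i/Z.\tag{11}$$

**Claim 1.** *For any elements $a_i\in R_i$, the sum $\sum_i[a_i,R_i]$ is direct.*

Put $a=\sum a_i$. The centralizer of an element of $S$ is the product of its centralizers in the factors. Applying this to $\varphi(a)$ gives
$$|C_R(a):Z|=\prod_i|C_R(a)\cap R_i:Z|=\prod_i|C_{R_i}(a_i):Z|.$$
By (11), it follows that $|[a,R]|=\prod_i|[a_i,R_i]|$. Since also $[a,R]=\sum_i[a_i,R_i]$, the sum is direct.

**Claim 2.** *Suppose that $R_i=M_i\times D_i$, with $M_i\cong S_i$ and $D_i$ commutative. Then $M_i$ is a direct factor of $R$.*

The identity $\varepsilon$ of $M_i$ lies in $Z(R_i)=Z$. By (11), $[R,M_i]\subseteq M_i$. Let $y\in R_j$ with $j\ne i$. For $x,x'\in M_i$ we have
$$[x,x']y=[xy,x']\in M_i.$$
So the ideal $\{x\in M_i:xy\in M_i\}$ of the simple ring $M_i$ is nonzero, and hence contains $\varepsilon$. By (11), $\varepsilon R=M_i$. This proves the claim.

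Now let $E$ be the set of indices $i$ for which $R_i$ is not standard. The simple factors $M_i$ with $i\notin E$ are distinct, since they are noncommutative and commute with one another. By Claim 2,
$$R\cong R'\times\prod_{i\notin E}S_i,\qquad |Z(R')|=|S_0|\prod_{i\in E}q_i$$
for some ring $R'$, where the products run over indices $1\le i\le k$. Also $N(R)=N(R')$.

For each $i\in E$, Theorem 3 gives $a_i\in R_i$ such that $W_i=[a_i,R_i]\cap N(R)$ has order at least $q_i$. The inequality is strict if $n_i\ge3$. By Claim 1,
$$\bigoplus_{i\in E}W_i\subseteq N(R').\tag{12}$$

*Under the condition in (b),* (12) gives $\prod_{i\in E}|W_i|\le\prod_{i\in E}q_i$, while every $|W_i|>q_i$. So $E$ is empty. Since $|R|=|S|$, we get $R'=0$ and $R\cong S$.

*Under the condition in (a),* suppose that $E$ is nonempty. Choose a prime $p$ such that $E_p=\{i\in E:p\mid q_i\}$ is nonempty. For $i\in E_p$, the group $W_i$ is a $p$-group, because $[a_i,R_i]$ is a quotient of $R_i/Z$.

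The $p$-primary part of $Z(R')$ is a nonzero unital ring, so its nilpotent elements form a subgroup of index at least $p$. Hence (12) gives
$$\prod_{i\in E_p}\frac{|W_i|}{q_i}\le\frac{|S_0|_p}{p}\le1.$$
Each factor on the left is at least $1$. So $p$ divides $|S_0|$, and $|W_i|=q_i$ for every $i\in E_p$. The latter forces $n_i=2$, contrary to the coprimality hypothesis.

Thus $E$ is empty, and $R'$ is a unital ring of squarefree order $|S_0|$. Both $R'$ and $S_0$ are then isomorphic to $\mathbb Z/|S_0|\mathbb Z$, and $R\cong S$.

### Necessity

Let
$$H_q=\left\{\begin{pmatrix}a&b&d\\0&0&c\\0&0&a\end{pmatrix}:a,b,c,d\in\mathbb F_q\right\}.$$
This algebra has basis $e=E_{11}+E_{33}$, $\ x=E_{12}$, $\ y=E_{23}$, $\ z=E_{13}$, where the $E_{ij}$ are the usual matrix units. The element $z$ is central and spans a nilpotent ideal. The commutators
$$[e,x]=x,\qquad [e,y]=-y,\qquad [x,y]=z$$
are linearly independent. So two elements of $H_q$ commute exactly when their images in $H_q/\mathbb F_qz$ are linearly dependent.

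Likewise, two elements of $M_2(\mathbb F_q)$ commute exactly when their images modulo the scalars are linearly dependent. Hence any linear bijection $H_q\to M_2(\mathbb F_q)$ sending $z$ to $1$ preserves commutation in both directions.

Replacing a direct factor of $S$ by a ring that admits such a commutation-preserving bijection to it does not change $\Gamma(S)$. Each replacement below is of this kind, and produces a ring that is not semisimple.

Suppose that the condition in (b) fails.

- If $S_0\ne0$, replace $S_0$ by its additive group with zero multiplication.
- If some $n_i=2$, replace $S_i$ by $H_{q_i}$.

Suppose that the condition in (a) fails.

- If $|S_0|$ is not squarefree, replace $S_0$ by $\mathbb Z/|S_0|\mathbb Z$.
- Otherwise $S$ has a direct factor $\mathbb F_p\times M_2(\mathbb F_q)$ with $q$ a power of $p$. Replace it by the ring $\mathbb F_p\oplus H_q$ obtained by adjoining an identity to $H_q$.

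The last two replacements give unital rings. This completes the proof of Theorem 2. Theorem 1 is the case $S_0=0$, $k=1$. ∎
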